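\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Sets with an even partition function]{M\"obius convolutions of periodic functions and the growth of sets with an even partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolas, Ruzsa and S\'ark\"ozy observed that each polynomial $P\in\F_2[z]$ with $P(0)=1$ is the reduction of $\prod_{n\in\cA}(1-z^n)^{-1}$ for exactly one set $\cA\subseteq\N$. These are the sets whose partition function is eventually even. Their rate of growth has been known only for special polynomials, and we determine it for every $P$. Either $\cA$ has $O(\log x)$ elements up to $x$, or it has $(\kappa+o(1))x/(\log x)^\lambda$ of them, with $\kappa>0$ and an explicit algebraic number $\lambda\in(0,3/4]$. We list all the exponents that occur, some of which are irrational. The result extends to rational functions over any prime field. We also show that the partition function of an infinite set is never eventually periodic to a modulus greater than $2$.
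\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}\label{motivation}
For $\cA\subseteq\N$, let $p(\cA,n)$ be the number of partitions of $n$ with parts in $\cA$, so that
\[
\sum_{n\geqslant0}p(\cA,n)z^n=\prod_{n\in\cA}(1-z^n)^{-1}.
\]
Let $A(x)$ be the number of elements of $\cA$ up to $x$. When $\cA=\N$, the values $p(\cA,n)$ are expected to be even and odd equally often. For other sets they can all be even from some point on.

For example, put $1,2,3$ in $\cA$, and examine $n=4,5,\dots$ in turn. Count the partitions of $n$ into the parts chosen so far. If this number is odd, put $n$ in $\cA$, which creates one more partition. Table \ref{tab} shows the first steps.

\begin{table}[ht]
\begin{tabular}{lccccccc}
\toprule
$n$&4&5&6&7&8&9&10\\
\midrule
Partitions into smaller parts from $\cA$&4&5&8&10&13&17&23\\
Is $n$ in $\cA$?&no&yes&no&no&yes&yes&yes\\
$p(\cA,n)$&4&6&8&10&14&18&24\\
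\bottomrule
\end{tabular}
\medskip
\caption{The set $\{1,2,3,5,8,9,10,\dots\}$.}\label{tab}
\end{table}

The generating function of this set is congruent to $1+z+z^3$ modulo $2$. The same procedure realizes any prescribed sequence of parities, and in only one way.

\begin{definition}
For $P\in\F_2[z]$ with $P(0)=1$, let $\cA(P)$ be the unique set $\cA\subseteq\N$ such that
$\sum_{n\geqslant0}p(\cA,n)z^n\equiv P(z)\pmod 2$.
\end{definition}

Each step of the construction depends on all the earlier ones, so the size of the resulting set is not apparent.

\medskip
\noindent\textbf{Question:} \textit{Given $P$, how many elements does $\cA(P)$ have up to $x$, asymptotically?}
\medskip

We answer this for every $P$. The answer is governed by the $2$-adic size of the convolutions $\mu*\chi$ of the M\"obius function with certain Dirichlet characters.

\subsection{Survey of previous results}
The sets $\cA(P)$ were introduced by Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS} in 1998. Ben Sa\"id and Nicolas \cite{BN03} proved that the sum of the divisors of $2^kn$ lying in $\cA(P)$ is periodic in $n$ modulo $2^{k+1}$. By M\"obius inversion, the elements of $\cA(P)$ with a given odd part can then be read from the digits of a $2$-adic integer. This description was developed by Baccar \cite{Bac}.

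Let $q$ be the least common multiple of the orders of the irreducible factors of $P$, and let $r$ be the order of $2$ modulo $q$. Ben Sa\"id, Lahouar and Nicolas \cite{BLN} obtained the general upper bound
\[
A(x)\ll x(\log x)^{-r/\varphi(q)},
\]
and Ben Sa\"id and Nicolas \cite{BN11} later improved the exponent.

Asymptotic formulas have been found case by case. Ben Sa\"id and Nicolas \cite{BN02} showed that $A(x)\sim\kappa x/(\log x)^{3/4}$ for the set in Table \ref{tab}. Irreducible polynomials of prime order $q$ with $\varphi(q)/r=2$ were treated by Baccar and Ben Sa\"id \cite{BB}. For $P=1+z+z^3+z^4+z^5$, where $q=31$, Ben Sa\"id, Nicolas and Zekraoui \cite{BNZ} proved an asymptotic formula with exponent $1/4$. For recent work on the elements of $\cA(P)$ in special cases, see Baccar and Nicolas \cite{BaN}. To our knowledge, even the order of magnitude of $A(x)$ was not known for general $P$.

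The closest work to ours is \cite{BNZ}. We share with it the use of $2$-adic digits, an expansion in characters, and the observation that the digits after the first nonzero one are equidistributed. The obstacle in general is that different characters can cancel $2$-adically. In \cite{BNZ} this is resolved by a case analysis and a machine computation specific to $q=31$. We treat the cancellation statistically. Convolutions $\mu*\chi$ with different absolute values are almost never large together, while the ratios of those with equal absolute values have a limiting distribution in a compact group.

\subsection{Main Results}
Let $\ell$ be a prime and let $F\in\F_\ell(z)$ satisfy $F(0)=1$. Over the algebraic closure of $\F_\ell$, write
\begin{equation}\label{factor}
F(z)=\prod_{\omega\neq0}(1-\omega z)^{-e(\omega)},\qquad e(\omega)\in\Z.
\end{equation}
Let $q$ be the least positive integer such that $\omega^q=1$ whenever $e(\omega)\ne0$. Then $\ell\nmid q$. Put $G=(\Z/q\Z)^*$.

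\begin{definition}
The \textit{spectrum} $\cX(F)$ is the set of non-principal characters $\chi$ modulo $q$ such that
\[
\sum_{g\in G}\chi(g)e(\omega^g)\ne0
\]
for some $\omega$ with $\omega^q=1$. We call $F$ \textit{cyclotomic} if its spectrum is empty.
\end{definition}

Thus $F$ is cyclotomic exactly when $e(\omega)$ depends only on the order of $\omega$. By M\"obius inversion, this means that
\begin{equation}\label{cyclo}
F(z)=\prod_{m\mid q}(1-z^m)^{-c_m}\qquad\text{with }c_m\in\Z.
\end{equation}
For $d\in\N$, define
\begin{equation}\label{lambda}
\lambda_\ell(d)=\frac1d\bigg(1+\sum_{\substack{i\geqslant1\\ \ell^i\mid d}}\varphi(\ell^i)\Big(1-\ell^{-1/\varphi(\ell^i)}\Big)\bigg).
\end{equation}
When $F$ is not cyclotomic, set
\[
\lambda(F)=\min_{\chi\in\cX(F)}\lambda_\ell(\operatorname{ord}\chi).
\]
Our first theorem answers the question of Section \ref{motivation}.

\begin{theorem}\label{main}
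Let $P\in\F_2[z]$ with $P(0)=1$, and let $A(x)$ be the counting function of $\cA(P)$. If $P$ is cyclotomic, then $A(x)=s\log x/\log2+O(1)$, where $s$ is the number of negative $c_m$ in \eqref{cyclo}. Otherwise there is a constant $\kappa(P)>0$ such that
\[
A(x)\sim\kappa(P)\frac{x}{(\log x)^{\lambda(P)}}\qquad\text{as }x\to\infty.
\]
\end{theorem}

This is a special case of a result on weighted partitions. For $F$ as in \eqref{factor}, there is a unique weight $w\colon\N\to\{0,1,\dots,\ell-1\}$ such that
\begin{equation}\label{weight}
\prod_{n\geqslant1}(1-z^n)^{-w(n)}\equiv F(z)\pmod\ell.
\end{equation}
Indeed, the coefficient of $z^n$ on the left is $w(n)$ plus a function of $w(1),\dots,w(n-1)$.

\begin{theorem}\label{general}
Let $F\in\F_\ell(z)$ with $F(0)=1$, and define $w$ by \eqref{weight}.
\begin{enumerate}
\item[(i)] Suppose that $F$ is cyclotomic. Then $w$ is supported on the integers $\ell^km$ with $m\mid q$. For all large $k$, we have $w(\ell^km)=\ell-1$ if $c_m<0$, and $w(\ell^km)=0$ if $c_m\geqslant0$.
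\item[(ii)] Suppose that $F$ is not cyclotomic. Then there is a constant $\kappa(F)>0$ such that, for each $b\in\{1,\dots,\ell-1\}$,
\[
\#\{n\leqslant x: w(n)=b\}\sim\kappa(F)\frac{x}{(\log x)^{\lambda(F)}}\qquad\text{as }x\to\infty.
\]
\end{enumerate}
\end{theorem}

Next, we describe the rates of growth that are possible when $\ell=2$.

\begin{theorem}\label{exponents}
\leavevmode
\begin{enumerate}
\item[(i)] Let $P\in\F_2[z]$ be irreducible of order $q$, with $P(0)=1$, and let $D$ be the exponent of the group $(\Z/q\Z)^*/\langle2\rangle$. If $D=1$, then $P$ is cyclotomic. Otherwise $\lambda(P)=\lambda_2(D)$.
\item[(ii)] The exponents that occur in Theorem \ref{main} are exactly the numbers $\lambda_2(d)$ with $d\geqslant2$. The largest of them is $3/4$.
\item[(iii)] If $\cA\subseteq\N$ and the parity of $p(\cA,n)$ is eventually periodic, then
\[
\text{either}\quad A(x)\ll\log x\qquad\text{or}\qquad \frac{x}{(\log x)^{3/4}}\ll A(x)=o(x).
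\]
\end{enumerate}
\end{theorem}

\begin{remark}
The first exponents are
\[
\lambda_2(2)=\tfrac34,\qquad\lambda_2(3)=\tfrac13,\qquad\lambda_2(4)=\tfrac{7-2\sqrt2}{8},\qquad\lambda_2(5)=\tfrac15,\qquad\lambda_2(6)=\tfrac14.
\]
The polynomials of \cite{BN02} and \cite{BNZ} have $D=2$ and $D=6$, so we recover their exponents. The polynomial $1+z+z^9$ is irreducible of order $73$, and has $D=8$. Its exponent is the irrational number
\[
\tfrac{15}{16}-2^{-5/2}-2^{-5/4}=0.3402\ldots.
\]
\end{remark}

Our last theorem shows that no other modulus admits infinite sets of this kind.

\begin{theorem}\label{moduli}
Let $M\geqslant3$ and $\cA\subseteq\N$. Then $p(\cA,n)$ is eventually periodic modulo $M$ if and only if $\cA$ is finite.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{prelim} expresses $w$ through the convolutions $\mu*\chi$ and proves the counting result that we use throughout. In Section \ref{reduction} we reduce Theorem \ref{general} to two assertions, that a certain limit exists and that it is positive. These are proved in Sections \ref{existence} and \ref{positivity}. Theorems \ref{main} and \ref{exponents} are deduced in Section \ref{deduce}, and Theorem \ref{moduli} in Section \ref{other}.

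\section{Preliminary Lemmas}\label{prelim}
\subsection{Notations}
We fix $\ell$ and $F$, and write $\cX=\cX(F)$. Implied constants may depend on both.
\begin{itemize}
\item The letter $p$ on its own denotes a prime, and $*$ denotes Dirichlet convolution.
\item $K$ is the extension of $\Q_\ell$ generated by the roots of unity of order dividing $q\varphi(q)$. Its ring of integers is $\cO$, and its absolute value is normalized by $|\ell|_\ell=1/\ell$.
\item We embed the residue field of $K$ in $\overline{\F}_\ell$, and identify the $q$-th roots of unity in $K$ with their reductions. We also fix an embedding of the $\varphi(q)$-th cyclotomic field in $K$, so that characters modulo $q$ take values in $K$.
\item $\cQ$ is the set of positive integers all of whose prime factors divide $q$, and $\cM$ is the set of positive integers coprime to $\ell q$. Every $n\in\N$ is uniquely $\ell^iam$ with $i\geqslant0$, $a\in\cQ$ and $m\in\cM$.
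\item The $k$-th \textit{digit} of $\sum_{k\geqslant0}b_k\ell^k\in\Z_\ell$, where $0\leqslant b_k<\ell$, is $b_k$.
\item We put $C=|\varphi(q)|_\ell^{-1}\geqslant1$.
\end{itemize}

\subsection{The weight as a sequence of digits}
Define, with values in $K$,
\[
u(n)=\sum_{\omega^q=1}e(\omega)\omega^n,\qquad T=\mu*u,\qquad \widetilde F(z)=\prod_{\omega^q=1}(1-\omega z)^{-e(\omega)}.
\]
Since $F$ is defined over $\F_\ell$, we have $e(\omega^\ell)=e(\omega)$. Hence $u(\ell n)=u(n)$. Moreover, $u(n)$ and $\widetilde F$ are fixed by the Frobenius automorphism of the unramified extension generated by the $\omega$. Therefore $u$ and $T$ take values in $\Z_\ell$, and $\widetilde F$ is a quotient of polynomials in $\Z_\ell[z]$ with constant term $1$. Its reduction is $F$.

For polynomials over $\F_2$, the following lemma is essentially contained in \cite{BN03,Bac}. We include a short proof.

\begin{lemma}\label{digits}
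We have $\widetilde F=\prod_{\ell\nmid m}(1-z^m)^{-T(m)/m}$. If $\ell\nmid m$, then $w(\ell^km)$ is the $k$-th digit of $T(m)/m$.
\end{lemma}
\begin{proof}
If $\ell\mid n$, then
\[
T(n)=\sum_{d\mid n,\ \ell\nmid d}\mu(d)\big(u(n/d)-u(n/(\ell d))\big)=0.
\]
Applying $z\frac{d}{dz}\log$ to either side of the claimed identity therefore gives $\sum_{n\geqslant1}u(n)z^n$. Both sides have constant term $1$, so they are equal.

Let $c\in\Z_\ell$ have digits $b_k$. The coefficients of the binomial series $(1-y)^{-c}$ lie in $\Z_\ell$ and are continuous in $c$. Since $(1-y)^{\ell^k}\equiv1-y^{\ell^k}\pmod\ell$, it follows that
\begin{equation}\label{binomial}
(1-y)^{-c}\equiv\prod_{k\geqslant0}(1-y^{\ell^k})^{-b_k}\pmod\ell.
\end{equation}
The second assertion now follows from the uniqueness of $w$.
\end{proof}

\subsection{M\"obius convolutions of characters}
For a character $\chi$ modulo $q$, put $f_\chi=\mu*\chi$. This function is multiplicative, and for $p\nmid q$ and $i\geqslant1$,
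\begin{equation}\label{local}
f_\chi(p^i)=\chi(p)^{i-1}(\chi(p)-1).
\end{equation}

\begin{lemma}\label{expansion}
There are elements $t_\chi(a)\in K$, with $|t_\chi(a)|_\ell\leqslant C$, such that
\[
T(am)=\sum_{\chi\in\cX}t_\chi(a)f_\chi(m)\qquad(a\in\cQ,\ m\in\cM,\ m>1).
\]
For each $\chi\in\cX$, there is some $a\in\cQ$ with $t_\chi(a)\ne0$.
\end{lemma}
\begin{proof}
For every character $\chi$ modulo $q$, set
\[
u_\chi(n)=\frac1{\varphi(q)}\sum_{g\in G}\chi(g)^{-1}u(gn)
=\frac1{\varphi(q)}\sum_{\omega^q=1}\omega^n\sum_{g\in G}\chi(g)e(\omega^g).
\]
The functions $n\mapsto\omega^n$ are linearly independent. So a non-principal $\chi$ lies in $\cX$ if and only if $u_\chi$ is not identically zero. We also have $u=\sum_\chi u_\chi$ and $|u_\chi(n)|_\ell\leqslant C$, and $u_\chi(nm)=u_\chi(n)\chi(m)$ when $(m,q)=1$. With $t_\chi=\mu*u_\chi$, this gives
\[
T(am)=\sum_{\chi\bmod q}t_\chi(a)f_\chi(m).
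\]
By \eqref{local}, the principal character contributes nothing when $m>1$. Finally, if $t_\chi$ vanishes on $\cQ$, then so does $u_\chi=1*t_\chi$, and then $u_\chi$ vanishes identically.
\end{proof}

\subsection{The exponents}
We call the function $\varrho_\chi(g)=|\chi(g)-1|_\ell$ on $G$ the \textit{profile} of $\chi$.

\begin{lemma}\label{mean}
If $\chi$ has order $d$, then the mean value of $\varrho_\chi$ is $1-\lambda_\ell(d)$. We have $0<\lambda_\ell(d)<1$ for $d\geqslant2$, and $\lambda_\ell(d')\leqslant\lambda_\ell(d)$ whenever $d\mid d'$.
\end{lemma}
\begin{proof}
Let $\zeta\ne1$ be a root of unity. Then $|\zeta-1|_\ell=\ell^{-1/\varphi(\ell^i)}$ if $\zeta$ has order $\ell^i$, and $|\zeta-1|_\ell=1$ if its order is not a power of $\ell$. So \eqref{lambda} is the average of $1-|\zeta-1|_\ell$ over the $d$-th roots of unity. This proves the first two assertions.

If $\ell\nmid b$, then $\lambda_\ell(\ell^ib)=\lambda_\ell(\ell^i)/b$. In passing from $\ell^i$ to $\ell^{i+1}$, the new terms of the average are smaller than all the old ones. This proves the last assertion.
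\end{proof}

\subsection{A Tauberian theorem}
We use the following form of the Ikehara--Ingham--Delange theorem.

\begin{lemma}\label{tauber}
Let $1\leqslant\nu_1\leqslant\nu_2\leqslant\cdots$ be a finite or infinite sequence of real numbers such that $Z(s)=\sum_i\nu_i^{-s}$ converges for $\operatorname{Re}s>1$. Let $c\geqslant0$ and $\alpha>0$, and put
\[
R(s)=\frac{Z(s+1)}{s+1}-\frac{c}{s^\alpha}.
\]
Suppose that, for every fixed $B>0$,
\begin{equation}\label{taubcond}
\sigma^{\alpha-1}\int_{-B}^B|R(2\sigma+it)-R(\sigma+it)|\,dt\longrightarrow0\qquad\text{as }\sigma\to0^+.
\end{equation}
Then $\#\{i:\nu_i\leqslant y\}=(c/\Gamma(\alpha)+o(1))\,y(\log y)^{\alpha-1}$ as $y\to\infty$.
\end{lemma}
\begin{proof}
See \cite[Theorem II.7.13]{Ten}, with $a=1$ and $\omega=\alpha-1$.
\end{proof}

\subsection{Integers below a multiplicative threshold}
Let $Q$ be coprime to $\ell$, and let $\varrho\colon(\Z/Q\Z)^*\to[0,1]$. For $(m,\ell Q)=1$, put $\varrho^*(m)=\prod_{p\mid m}\varrho(p)$, and define
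\[
\cS_\varrho(y)=\{m\in\N:(m,\ell Q)=1,\ m\leqslant y\varrho^*(m)\}.
\]
This set is empty for $y<1$. It is contained in $\{1\}$ if $\varrho$ vanishes identically.

\begin{proposition}\label{count}
Suppose that $\varrho$ has mean value $\alpha>0$. Then there is a constant $c_\varrho>0$ such that
\begin{equation}\label{total}
\#\cS_\varrho(y)\sim c_\varrho\, y(\log y)^{\alpha-1}.
\end{equation}
Moreover, let $\mathcal H$ be a finite abelian group, and let $\gamma$ be a map from $\{m:(m,\ell Q)=1,\ \varrho^*(m)>0\}$ to $\mathcal H$. Assume that $\gamma$ is multiplicative on coprime arguments, and that $\gamma(p)$ depends only on $p$ modulo $Q$. Then, for $\gamma_0\in\mathcal H$, $k\geqslant1$ and $\ell\nmid r$, the limit
\[
\lim_{y\to\infty}\frac{\#\{m\in\cS_\varrho(y):\gamma(m)=\gamma_0,\ m\equiv r\ (\mathrm{mod}\ \ell^k)\}}{y(\log y)^{\alpha-1}}
\]
exists and is independent of $r$.
\end{proposition}
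\begin{proof}
Let $\xi$ be a complex character of $\mathcal H$, and let $\psi$ be a complex Dirichlet character modulo $\ell^k$. Put $h(m)=\xi(\gamma(m))\psi(m)$ and
\[
Z_{\xi,\psi}(s)=\sum_m h(m)\Big(\frac{\varrho^*(m)}m\Big)^s\qquad(\operatorname{Re}s>1).
\]
Here and in the next display, we sum over the domain of $\gamma$. The Euler product gives
\[
Z_{\xi,\psi}(s)=H_0(s)\exp\Big(\sum_p h(p)\varrho(p)^sp^{-s}\Big),
\]
where $H_0$ is a product of factors $1+O(p^{-2\operatorname{Re}s})$, and so is holomorphic for $\operatorname{Re}s>1/2$.

Dirichlet $L$-functions have no zeros with $\operatorname{Re}s\geqslant1$. Hence, for each reduced class $g$ modulo $Q\ell^k$, the function
\[
\sum_{p\equiv g}p^{-s}-\frac1{\varphi(Q\ell^k)}\log\frac1{s-1}
\]
extends holomorphically to a neighborhood of that half-plane. As $h(p)\varrho(p)^s$ depends only on the class of $p$, we obtain
\[
Z_{\xi,\psi}(s)=H(s)(s-1)^{-\beta(s)}.
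\]
Here $H$ is holomorphic near $\operatorname{Re}s\geqslant1$. The entire function $\beta(s)$ is the average of $h(p)\varrho(p)^s$ over the reduced classes, those with $\varrho=0$ contributing zero. By the Chinese remainder theorem, $\beta$ vanishes identically unless $\psi$ is principal.

Since $|\beta(1)|\leqslant\alpha$, either $\beta(1)=\alpha$ or $\operatorname{Re}\beta(1)<\alpha$. Put $c_{\xi,\psi}=H(1)$ in the first case and $c_{\xi,\psi}=0$ in the second, and let
\[
R(s)=\frac{Z_{\xi,\psi}(s+1)}{s+1}-\frac{c_{\xi,\psi}}{s^{\alpha}}.
\]
For $\operatorname{Re}s>0$ and $|s|\leqslant1/2$, we can write $Z_{\xi,\psi}(s+1)/(s+1)=s^{-\beta(1)}J(s)$, where
\[
J(s)=H(1)+O(|s\log s|),\qquad J'(s)\ll|\log s|.
\]
Thus $R'(s)\ll|s|^{-\alpha}|\log s|$ in the first case, and $R'(s)\ll|s|^{-1-\operatorname{Re}\beta(1)}$ in the second. On the rest of the rectangle $0<\operatorname{Re}s\leqslant1$, $|\operatorname{Im}s|\leqslant B$, the derivative $R'$ is bounded. As $\alpha\leqslant1$, in both cases there is an $\alpha'\in(0,\alpha)$ such that $R'(s)\ll|s|^{-1-\alpha'}$ throughout the rectangle. The expression in \eqref{taubcond} is therefore
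\[
\ll\sigma^{\alpha}\int_{-B}^B|\sigma+it|^{-1-\alpha'}\,dt\ll\sigma^{\alpha-\alpha'},
\]
which tends to zero.

Now let $\nu_i$ run over the numbers $m/\varrho^*(m)$ with $\gamma(m)=\gamma_0$ and $m\equiv r\pmod{\ell^k}$, counted with multiplicity. By orthogonality,
\[
Z(s)=\sum_i\nu_i^{-s}=\frac1{\#\mathcal H\cdot\varphi(\ell^k)}\sum_{\xi,\psi}\overline{\xi(\gamma_0)\psi(r)}\,Z_{\xi,\psi}(s).
\]
So \eqref{taubcond} holds for $Z$, with $c$ equal to the same linear combination of the $c_{\xi,\psi}$. This constant is nonnegative, being the limit of $\sigma^\alpha Z(1+\sigma)$. It is independent of $r$, since only the principal $\psi$ contributes. Lemma \ref{tauber} now gives the second assertion.

For \eqref{total}, apply Lemma \ref{tauber} to $Z_{\xi,\psi}$ with $\xi$ and $\psi$ trivial. Here $\beta(1)=\alpha$. Also $H(1)>0$, since it is an absolutely convergent product of positive factors times the exponential of a real number.
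\end{proof}

\section{Proof of Theorem \ref{general}}\label{reduction}
If $F$ is cyclotomic, then \eqref{cyclo} and \eqref{binomial} show that $w(\ell^km)$ is the $k$-th digit of $c_m$ for $m\mid q$, and that $w$ vanishes elsewhere. The digits of an integer are eventually $\ell-1$ if it is negative, and eventually $0$ otherwise. This proves part (i).

From here to the end of Section \ref{positivity}, we assume that $\cX$ is not empty. Put
\[
\alpha=1-\lambda(F),\qquad Y(y)=y(\log y)^{\alpha-1}.
\]
Let $\mathcal R$ be the set of distinct profiles $\varrho_\chi$ with $\chi\in\cX$. By Lemma \ref{mean}, we have $0<\alpha<1$, and $\alpha$ is the largest mean value of a member of $\mathcal R$. By \eqref{local},
\begin{equation}\label{size}
|f_\chi(m)|_\ell=\varrho_\chi^*(m)\qquad(m\in\cM).
\end{equation}

For $k\geqslant1$, let $U_k=\ell^{\Z}(1+\ell^k\cO)$, which is a subgroup of $K^*$. For an integer $r$ prime to $\ell$, a nonzero element of $\Q_\ell$ lies in $rU_k$ exactly when its unit part is congruent to $r$ modulo $\ell^k$. For $a\in\cQ$, define
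\begin{align*}
N_a(y)&=\#\{m\in\cM:m\leqslant y|T(am)|_\ell\},\\
N_a(y;k,r)&=\#\{m\in\cM:m\leqslant y|T(am)|_\ell,\ T(am)\in amrU_k\}.
\end{align*}
We will show that there are constants $\kappa_a\geqslant0$ such that, for fixed $a$, $k$ and $r$,
\begin{equation}\label{claim1}
N_a(y;k,r)=\Big(\frac{\kappa_a}{\varphi(\ell^k)}+o(1)\Big)Y(y),
\end{equation}
and that
\begin{equation}\label{claim2}
\kappa_a>0\quad\text{for at least one }a\in\cQ.
\end{equation}
We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \textnormal{\ref{general}(ii)}]
Write $n=\ell^iam$ with $a\in\cQ$ and $m\in\cM$, and let $1\leqslant b<\ell$. By Lemma \ref{digits}, we have $w(n)=b$ if and only if $T(am)\ne0$ and, for some $j\geqslant0$,
\[
\ell^i=\ell^j/|T(am)|_\ell
\]
and the unit part of $T(am)/(am)$ has $j$-th digit $b$. In that case, $n\leqslant x$ is equivalent to $m\leqslant x|T(am)|_\ell/(a\ell^j)$. Hence
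\begin{equation}\label{decomp}
\#\{n\leqslant x:w(n)=b\}=\sum_{a\in\cQ}\sum_{j\geqslant0}\sum_{r}N_a\Big(\frac{x}{a\ell^j};j+1,r\Big),
\end{equation}
where $r$ runs over the reduced classes modulo $\ell^{j+1}$ with $j$-th digit $b$. These make up a proportion $1/(\ell-1)$ of the reduced classes when $j=0$, and a proportion $1/\ell$ when $j\geqslant1$.

To pass to the limit term by term, we need a uniform bound. By Lemma \ref{expansion} and \eqref{size}, every $m>1$ counted by $N_a(y)$ lies in $\cS_\varrho(Cy)$ for some $\varrho\in\mathcal R$. The same holds for $m=1$, since $|T(a)|_\ell\leqslant1$. Also $N_a(y)=0$ for $y<1$. So \eqref{total} gives $N_a(y)\ll y(\log2y)^{\alpha-1}$ for $y\geqslant1$, uniformly in $a$. Since $\log x\ll\log(2d)\log(2x/d)$ for $1\leqslant d\leqslant x$, the inner sum in \eqref{decomp} is
\[
\ll\frac{\log(2a\ell^j)}{a\ell^j}\,Y(x)\qquad(x\geqslant2).
\]
The coefficient of $Y(x)$ is summable over $a\in\cQ$ and $j\geqslant0$.

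For fixed $d$ we have $Y(x/d)\sim Y(x)/d$. By \eqref{claim1} and dominated convergence, \eqref{decomp} is therefore $(\kappa(F)+o(1))Y(x)$, where
\begin{equation}\label{kappa}
\kappa(F)=\Big(\frac1{\ell-1}+\frac1\ell\sum_{j\geqslant1}\ell^{-j}\Big)\sum_{a\in\cQ}\frac{\kappa_a}a
=\frac{\ell+1}{\ell(\ell-1)}\sum_{a\in\cQ}\frac{\kappa_a}a.
\end{equation}
This constant is finite and independent of $b$. It is positive by \eqref{claim2}.
\end{proof}

\begin{remark}
For $P=1+z+z^3$, the spectrum consists of the quadratic character modulo $7$. Here $t_\chi(1)=-t_\chi(7)=\pm\sqrt{-7}/2$, and $t_\chi(7^j)=0$ for $j\geqslant2$. Let $\varrho(p)=1/2$ for $p\equiv3,5,6\pmod7$, and $\varrho(p)=0$ for the other primes. Then \eqref{kappa} becomes
\[
\kappa(P)=\frac{24}{7\,\Gamma(1/4)}\prod_p\Big(1-\frac1p\Big)^{1/4}\Big(1+\frac{\varrho(p)}{p-1}\Big)=0.937\ldots,
\]
in agreement with \cite{BN02}.
\end{remark}

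\section{Existence of the limit}\label{existence}
In this section we prove \eqref{claim1}. Fix $a$ and $k$. It is enough to show that $N_a(y;k,r)/Y(y)$ tends to a limit that is independent of $r$. Indeed, the sum of $N_a(y;k,r)$ over the reduced classes $r$ modulo $\ell^k$ is $N_a(y)$, so \eqref{claim1} then holds with
\begin{equation}\label{kappaa}
\kappa_a=\lim_{y\to\infty}N_a(y)/Y(y).
\end{equation}

\subsection{Initial step}
Given $y$ and $r$, say that $v\in K$ is \textit{suitable for $m$} if
\[
|v|_\ell\geqslant m/y\qquad\text{and}\qquad v\in amrU_k.
\]
Thus $N_a(y;k,r)$ counts the $m\in\cM$ for which $T(am)$ is suitable. Suppose that
\begin{equation}\label{close}
|v-v'|_\ell\leqslant\ell^{-k}m/y.
\end{equation}
If one of $v,v'$ is suitable for $m$, then their ratio lies in $1+\ell^k\cO$, and so the other is suitable too.

We group the characters by their profiles. For $\varrho\in\mathcal R$, let $\cX_\varrho=\{\chi\in\cX:\varrho_\chi=\varrho\}$ and
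\[
T_\varrho(m)=\sum_{\chi\in\cX_\varrho}t_\chi(a)f_\chi(m).
\]
Then $T(am)=\sum_\varrho T_\varrho(m)$ for $m\in\cM$ with $m>1$, and
\begin{equation}\label{Trho}
|T_\varrho(m)|_\ell\leqslant C\varrho^*(m).
\end{equation}
Let $N^\varrho(y;r)$ be the number of $m\in\cM$ for which $T_\varrho(m)$ is suitable.

\subsection{Characters with different profiles}
\begin{lemma}\label{separate}
We have $N_a(y;k,r)=\sum_{\varrho\in\mathcal R}N^\varrho(y;r)+o(Y(y))$.
\end{lemma}
\begin{proof}
Put $y'=C\ell^ky$. Let $\varrho_1\ne\varrho_2$ lie in $\mathcal R$. The minimum of two numbers is at most their geometric mean, so
\[
\cS_{\varrho_1}(y')\cap\cS_{\varrho_2}(y')\subseteq\cS_{\sqrt{\varrho_1\varrho_2}}(y').
\]
We have $\sqrt{\varrho_1\varrho_2}\leqslant(\varrho_1+\varrho_2)/2$, with strict inequality at some point of $G$. Hence the mean value of $\sqrt{\varrho_1\varrho_2}$ is less than $\alpha$, and the intersection has $o(Y(y))$ elements by \eqref{total}.

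Discard all these intersections, together with $m=1$. Every remaining $m\in\cM$ lies in at most one of the sets $\cS_\varrho(y')$. If $m\notin\cS_\varrho(y')$, then \eqref{Trho} gives $|T_\varrho(m)|_\ell<\ell^{-k}m/y$. Such a term is not suitable. By the ultrametric inequality and \eqref{close}, removing all such terms from $T(am)$ does not affect its suitability. So $T(am)$ is suitable if and only if some $T_\varrho(m)$ is, and in that case $\varrho$ is unique.
\end{proof}

\subsection{Characters with the same profile}
\begin{lemma}\label{same}
For each $\varrho\in\mathcal R$, the ratio $N^\varrho(y;r)/Y(y)$ tends to a limit that is independent of $r$.
\end{lemma}
\begin{proof}
By \eqref{Trho}, every $m$ counted by $N^\varrho(y;r)$ lies in $\cS_\varrho(Cy)$. So the limit is zero if the mean value of $\varrho$ is less than $\alpha$. Assume that it equals $\alpha$.

Let $V$ be the multiplicative group of vectors $\mathbf v=(v_\chi)\in(K^*)^{\cX_\varrho}$ whose coordinates all have the same absolute value, which we denote by $\|\mathbf v\|$. Put
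\[
L(\mathbf v)=\sum_{\chi\in\cX_\varrho}t_\chi(a)v_\chi.
\]
When $\varrho^*(m)>0$, the vector $\mathbf f(m)=(f_\chi(m))_{\chi\in\cX_\varrho}$ lies in $V$ by \eqref{size}, and
\[
\|\mathbf f(m)\|=\varrho^*(m),\qquad L(\mathbf f(m))=T_\varrho(m).
\]

Fix $0<\eta<1$. Let $V_\eta$ be the subgroup of $V$ consisting of the vectors $\ell^i(1+\delta_\chi)_\chi$ with $i\in\Z$ and $|\delta_\chi|_\ell\leqslant\eta\ell^{-k}/C$. It is open and contains $\ell^\Z$, and $V/\ell^{\Z}$ is compact. Hence $\mathcal H=V/V_\eta$ is finite. Let $\gamma(m)$ be the image of $\mathbf f(m)$ in $\mathcal H$. By \eqref{local}, the map $\gamma$ satisfies the hypotheses of Proposition \ref{count} with $Q=q$.

Call $\mathbf v$ \textit{good} if $|L(\mathbf v)|_\ell\geqslant\eta\|\mathbf v\|$. If $\mathbf v$ is good and $\mathbf v'=\mathbf v\cdot\ell^i(1+\delta_\chi)_\chi$ lies in the same coset of $V_\eta$, then
\[
|\ell^{-i}L(\mathbf v')-L(\mathbf v)|_\ell\leqslant\eta\ell^{-k}\|\mathbf v\|\leqslant\ell^{-k}|L(\mathbf v)|_\ell.
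\]
It follows that
\[
\frac{|L(\mathbf v')|_\ell}{\|\mathbf v'\|}=\frac{|L(\mathbf v)|_\ell}{\|\mathbf v\|}\qquad\text{and}\qquad L(\mathbf v')\in L(\mathbf v)U_k.
\]
So the good vectors form a union of cosets. On each good coset $\gamma_0$, the ratio $|L(\mathbf v)|_\ell/\|\mathbf v\|$ has a constant value $\theta>0$, and $L(\mathbf v)$ lies in a single coset $\tau U_k$. We consider two cases.

\medskip
\noindent\textbf{Case 1: $\mathbf f(m)$ is good.} Suppose that $\gamma(m)=\gamma_0$. Then $T_\varrho(m)$ is suitable if and only if
\[
m\in\cS_\varrho(\theta y)\qquad\text{and}\qquad amr\in\tau U_k.
\]
The second condition depends only on $mr$ modulo $\ell^k$. The number of reduced classes $m$ modulo $\ell^k$ that satisfy it is therefore independent of $r$. Apply Proposition \ref{count} to each of these classes, and sum over the finitely many good cosets. The contribution of this case to $N^\varrho(y;r)$ is $(c(\eta)+o(1))Y(y)$, where $c(\eta)$ does not depend on $r$.

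\medskip
\noindent\textbf{Case 2: $\mathbf f(m)$ is not good.} If $T_\varrho(m)$ is suitable, then
\[
m\leqslant y|T_\varrho(m)|_\ell<\eta y\varrho^*(m),
\]
so that $m\in\cS_\varrho(\eta y)$. By \eqref{total}, this case contributes at most $(\eta c_\varrho+o(1))Y(y)$.

\medskip
Thus, for every $r$, the lower and upper limits of $N^\varrho(y;r)/Y(y)$ lie in the interval $[c(\eta),c(\eta)+\eta c_\varrho]$. This interval is the same for all $r$, and its length tends to zero with $\eta$. The lemma follows.
\end{proof}

Lemmas \ref{separate} and \ref{same} together prove \eqref{claim1}.

\section{Positivity of the limit}\label{positivity}
We now prove \eqref{claim2}. Choose $\chi\in\cX$ whose profile has mean value $\alpha$. By Lemma \ref{expansion}, there is an $a\in\cQ$ with $t_\chi(a)\ne0$. For each $g\in G$, fix a prime $p_g\ne\ell$ with $p_g\equiv g\pmod q$, and put $Q=q\prod_gp_g$.

Let $m$ be coprime to $\ell Q$. Lemma \ref{expansion} and \eqref{local} give
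\[
T(ap_gm)=\sum_{\chi'\in\cX}t_{\chi'}(a)(\chi'(g)-1)f_{\chi'}(m).
\]
Since $\chi$ is non-principal, orthogonality isolates its term:
\begin{equation}\label{isolate}
\sum_{g\in G}\chi(g)^{-1}T(ap_gm)=\varphi(q)t_\chi(a)f_\chi(m).
\end{equation}
Put $\delta=|\varphi(q)t_\chi(a)|_\ell>0$. By the ultrametric inequality, there is some $g=g(m)$ such that
\[
|T(ap_gm)|_\ell\geqslant\delta\varrho_\chi^*(m).
\]
If $m\leqslant(\delta y/Q)\varrho_\chi^*(m)$, then $p_gm$ is therefore counted by $N_a(y)$. Each integer arises in this way from at most $\varphi(q)$ values of $m$. Let $\varrho$ be $\varrho_\chi$ regarded as a function on $(\Z/Q\Z)^*$, where it still has mean value $\alpha$. By \eqref{total},
\[
N_a(y)\geqslant\frac{\#\cS_\varrho(\delta y/Q)}{\varphi(q)}\gg Y(y)
\]
for large $y$. So $\kappa_a>0$ by \eqref{kappaa}, and the proof of Theorem \ref{general} is complete. \qed

\section{Proofs of Theorems \ref{main} and \ref{exponents}}\label{deduce}
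\subsection{Proof of Theorem \ref{main}}
Take $\ell=2$ and $F=P$ in Theorem \ref{general}. Then $w$ is the indicator function of $\cA(P)$. In the cyclotomic case, each $m$ with $c_m<0$ contributes $\log x/\log2+O(1)$ elements up to $x$, and the other divisors of $q$ contribute $O(1)$. The remaining case is Theorem \ref{general}(ii) with $b=1$. \qed

\subsection{Proof of Theorem \ref{exponents}}
Let $q$ be odd, let $\omega_0\in\overline{\F}_2$ have order $q$, and let $G_0$ be a subgroup of $(\Z/q\Z)^*$ containing $2$. The polynomial
\[
P_{G_0}(z)=\prod_{g\in G_0}(1-\omega_0^gz)
\]
lies in $\F_2[z]$. For each $\omega$ with $\omega^q=1$, the function $g\mapsto-e(\omega^g)$ is either zero or the indicator function of a coset of $G_0$, and the latter occurs for $\omega=\omega_0$. Hence the spectrum of $P_{G_0}$ consists of the non-principal characters that are trivial on $G_0$.

Let $D$ be the exponent of $(\Z/q\Z)^*/G_0$. If $D=1$, the spectrum is empty. Otherwise the orders of its members divide $D$, and one of them equals $D$. Lemma \ref{mean} then gives
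\begin{equation}\label{subgroup}
\lambda(P_{G_0})=\lambda_2(D).
\end{equation}
An irreducible polynomial of order $q$ is of this form with $G_0=\langle2\rangle$. This proves (i).

For (ii), every exponent is by definition some $\lambda_2(d)$ with $d\geqslant2$. Conversely, given $d\geqslant2$, choose a prime $q\nmid2d$ that splits completely in the splitting field of $X^d-2$. Then $d\mid q-1$, and $2$ is a $d$-th power modulo $q$. Taking $G_0$ to be the group of $d$-th powers in \eqref{subgroup}, we obtain the exponent $\lambda_2(d)$. Furthermore, $\lambda_2(2)=3/4$, and $\lambda_2(p)=1/p$ for odd primes $p$. So $\lambda_2(d)\leqslant3/4$ for all $d\geqslant2$, by Lemma \ref{mean}.

For (iii), the generating function of $p(\cA,n)$ reduces modulo $2$ to a rational function $F$, whose weight is the indicator function of $\cA$. If $F$ is cyclotomic, then $A(x)\ll\log x$ by Theorem \ref{general}(i). Otherwise Theorem \ref{general}(ii) applies, and $0<\lambda(F)\leqslant3/4$. \qed

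\section{Proof of Theorem \ref{moduli}}\label{other}
Over a finite ring, a power series has eventually periodic coefficients if and only if it is a quotient of polynomials whose denominator has constant term $1$. This settles the case of finite $\cA$. Conversely, suppose that $p(\cA,n)$ is eventually periodic modulo $M$. Passing to a divisor, we may assume that $M$ is an odd prime or that $M=4$.

\subsection{Odd prime moduli}
Let $M=\ell$, and let $F$ be the reduction of the generating function. Its weight is the indicator function of $\cA$, which never takes the value $\ell-1$. By Theorem \ref{general}(ii), $F$ is cyclotomic. By Theorem \ref{general}(i), all the $c_m$ are nonnegative, and $\cA$ is finite.

\subsection{The modulus $4$}
Let $\Psi=\prod_{n\in\cA}(1-z^n)^{-1}$, and let $F$ be its reduction modulo $\ell=2$. By Lemma \ref{digits},
\[
\widetilde F=\prod_{\substack{2^km\in\cA\\ m\text{ odd}}}(1-z^m)^{-2^k},
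\]
where the product converges $2$-adically in each coefficient. For $k\geqslant1$ and $n=2^{k-1}m$, we have $(1-z^m)^{2^k}\equiv(1-z^n)^2\pmod4$, and hence
\[
\frac{(1-z^m)^{2^k}}{1-z^{2n}}\equiv\frac{1-z^n}{1+z^n}\equiv1+\frac{2z^n}{1-z^n}\pmod4.
\]
Multiplying these congruences gives
\[
\Psi/\widetilde F\equiv1+2\sum_{n\geqslant1}v(n)z^n\pmod4,\qquad\text{where }v(n)=\#\{d\mid n:2d\in\cA\}.
\]
Modulo $4$, both $\Psi$ and $\widetilde F$ are quotients of polynomials with constant term $1$. So $v$ is eventually periodic modulo $2$. There are therefore an integer $i_0$ and an odd multiple $q'$ of $q$ such that
\begin{equation}\label{periodic}
v(n)\equiv v(n')\pmod2\qquad\text{whenever }2^{i_0}\mid n,\quad2^{i_0}\mid n',\quad n\equiv n'\pmod{q'}.
\end{equation}

Suppose first that $F$ is not cyclotomic. By Lemma \ref{expansion} and \eqref{isolate} with $m=1$, there are $a\in\cQ$ and a reduced class modulo $q'$ such that $T(ap)$ has a constant nonzero value $\tau$ on the odd primes $p$ of that class. Fix $k\geqslant i_0+2$ with $2^k\nmid\tau$. By M\"obius inversion,
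\[
w(2^kap)=(\mu*v)(2^{k-1}ap)=\sum_{d\mid2a}\mu(d)\big(v(2^{k-1}ap/d)-v(2^{k-1}a/d)\big).
\]
By \eqref{periodic}, the parity of the right side is the same for all these primes. By Lemma \ref{digits}, however, the left side is the $k$-th digit of $\tau/(ap)$. This digit takes both values, since by Dirichlet's theorem $p$ can lie in any odd class modulo $2^{k+1}$. This contradiction shows that $F$ is cyclotomic.

Now suppose that $\cA$ is infinite. By Theorem \ref{general}(i), there is a least $m\mid q$ with $c_m<0$. For all large $k$,
\begin{equation}\label{jump}
v(2^{k+1}m)-v(2^km)=\#\{d\mid m:2^{k+2}d\in\cA\}=1.
\end{equation}
Choose an odd prime $p\equiv2\pmod{q'}$. It does not divide $q$, so it divides no element of $\cA$, and hence $v(2^kmp)=v(2^km)$. But \eqref{periodic} gives $v(2^kmp)\equiv v(2^{k+1}m)\pmod2$ for large $k$. This contradicts \eqref{jump}, so $\cA$ is finite. \qed

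\end{document}
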